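\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,booktabs,parskip,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Optimal Streaming and Distributed Algorithms\\ for Robust Column Subset Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

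\begin{document}
\maketitle

\begin{abstract}
We give a one-pass algorithm for column subset selection in the entrywise $\ell_p$ norm, for each fixed $1\le p\le 2$, whose output size, space and approximation factor are all optimal up to constants. On a matrix $A\in\R^{d\times n}$ it holds $O(k)$ columns, uses $O(dk)$ words, and returns columns whose span is within a factor $O(k^{1/p-1/2})$ of the best rank-$k$ approximation. For $p<2$, earlier algorithms lose logarithmic factors in all three quantities. The algorithm also yields a one-round protocol for $s$ servers with $O(sdk)$ words of communication.

For $2<p<\infty$ we obtain $O(k)$ columns and a factor $O(k^{1/2-1/p})$ in one pass and $dk\polylog(nd)$ words, and we show that a polylogarithmic overhead in space is necessary when $p>4$. Finally, we prove that the factor $k^{|1/p-1/2|}$ is optimal for every $p$. In a stream it remains optimal when the benchmark is only the best subset of $k$ columns.
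\end{abstract}

\tableofcontents

\section{Introduction}

Column subset selection ($k$-CSS) asks for a few columns of a matrix $A\in\R^{d\times n}$ whose span approximates all of $A$. It is the form of low-rank approximation in which the left factor consists of actual data. We measure error in the entrywise $\ell_p$ norm and call the problem $k$-CSS$_p$. Values $p<2$ are used to limit the influence of outliers, and values $p>2$ to control large residuals. For $I\subseteq[n]$ write
\[
\err(I)=\min_V\|A_IV-A\|_p,\qquad
\OPT=\min_{\rank L\le k}\|A-L\|_p,\qquad
\OPT_{\rm col}=\min_{|J|=k}\err(J),
\]
so that $\OPT\le\OPT_{\rm col}$. Throughout, $\theta=|1/p-1/2|$.

In this work the columns arrive in a stream or are divided among servers. We ask how many columns, how much memory and how much error are needed, without suppressing logarithmic factors.

\subsection{Background: $k$-CSS$_p$ Offline and in a Stream}

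The offline problem was studied in \cite{SWZ17,CGK17,DWZ19,MW21,WY23}. For $p<2$, Mahankali and Woodruff \cite{MW21} select $k\polylog(k)\log n$ columns with error $k^\theta\polylog(k)\OPT$ in polynomial time. For $p>2$, Woodruff and Yasuda \cite{WY23} select $O(k\log n)$ columns with error $O(k^\theta)\OPT$. Lower bounds with exponent arbitrarily close to $\theta$ are known for $p<2$ \cite{SWZ17,MW21} and for $p=\infty$ \cite{WY23}. The case $2<p<\infty$ was left open in \cite{WY23}.

The first one-pass algorithm, for $1\le p<2$, is due to Jiang, Li, Li, Mahankali and Woodruff \cite{JLL21}. It uses $dk\polylog(nd)$ words and returns $k\polylog(k)$ columns with error $k^\theta\polylog(nd)\OPT_{\rm col}$. It applies a $p$-stable sketch and then runs merge-and-reduce on coresets for sums of powers of Euclidean distances. In \cite{WY23} the analysis of this reduction was sharpened so that $\OPT$ replaces $\OPT_{\rm col}$.

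Related tools have improved since. Coresets for subspace approximation now have nearly optimal size \cite{WY25,LMW26}, $\ell_1$ sparsifiers have linear size \cite{RR26}, and several streaming coresets no longer pay $\log n$ in space \cite{WWXZ26}. These results do not remove the logarithmic distortion of the $p$-stable sketch. For $p=2$, Cohen, Musco and Musco \cite{CMM17} obtain a $(1+\eta)$-approximation in one pass with $O(k\log k+k/\eta)$ columns.

\subsection{Streaming $k$-CSS$_p$: Our Results}

Our main result, Theorem~\ref{thm:main}, removes every logarithmic factor from the column count, the space and the approximation factor of \cite{JLL21}.

\begin{center}\small
\begin{tabular}{lllll}
\toprule
 & $p$ & Columns & Error$/\OPT$ & Words\\
\midrule
\cite{JLL21,WY23} & $[1,2)$ & $k\polylog k$ & $k^\theta\polylog(nd)$ & $dk\polylog(nd)$\\
\cite{MW21} & $[1,2)$ & $k\polylog(k)\log n$ & $k^\theta\polylog k$ & offline\\
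Theorem~\ref{thm:main} & $[1,2]$ & $O(k)$ & $O(k^\theta)$ & $O(dk)$\\
\midrule
\cite{WY23} & $(2,\infty]$ & $O(k\log n)$ & $O(k^\theta)$ & offline\\
Theorem~\ref{thm:offline} & $(2,\infty]$ & $O(k)$ & $O(k^\theta)$ & offline\\
Theorem~\ref{thm:large} & $(2,\infty)$ & $O(k)$ & $O(k^\theta)$ & $dk\polylog(nd)$\\
\bottomrule
\end{tabular}
\end{center}

Inputs of rank $k$ show that $k$ columns and $\Omega(dk)$ words are needed, and Theorem~\ref{thm:lbapprox} shows that the approximation factor is optimal. We know of no earlier polynomial-time algorithm, even offline, that attains $O(k^\theta)$ with $O(k)$ columns for any $p\ne2$. For $p=2$ we also obtain a $(1+\eta)$-approximation while holding $O(k/\eta)$ columns, which matches the offline lower bound of \cite{DV06}.

Our running time is polynomial but higher than that of \cite{JLL21}, and our constants depend on $p$. Our algorithms succeed with probability $0.9$. The union of $O(\log(1/\delta))$ independent outputs meets the error bound with probability $1-\delta$.

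\subsection{Streaming $k$-CSS$_p$: Our Techniques}

The algorithm keeps $m=O(k)$ scaled columns and a diagonal ridge matrix. We describe its three ingredients for $p<2$.

First, column $j$ is multiplied by $U_j^{-1/p}$ with $U_j$ uniform in $[0,1]$, as in precision sampling \cite{AKO11}. A leave-one-out count, in the style of Clarkson's sampling lemma \cite{Cla95}, shows that every input column is close to a combination of scaled columns whose coefficients have small Euclidean norm. It then suffices to approximate these combinations.

Second, when the memory is full, we take a column of small ridge leverage score and toss a coin to either delete or enlarge it. This is resparsification \cite{KL13,KPPS17}, whose usual analysis needs $k\log k$ columns because it uses matrix concentration. We enlarge the column slightly more than an unbiased estimate of the covariance requires. The \emph{inverse} covariance is then a supermartingale, while the $p$-th moments of the scales stay bounded.

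Third, if no column has a small score, we raise the ridge. Its diagonal entries play the role of Lewis weights \cite{Lew78,CP15} for the rows, and they are learned during the stream. Each increase is charged to one fixed ridge built from the unknown optimal error. This step replaces the $p$-stable sketch.

\subsection{Distributed $k$-CSS$_p$: Results and Techniques}

The analysis does not depend on where or in what order the coins are tossed. Each server can therefore run the streaming algorithm and send the columns it holds to a coordinator, which continues the same algorithm. This gives the same guarantee with $O(sdk)$ words and no shared randomness (Theorem~\ref{thm:dist}). The protocol of \cite{JLL21} uses $sdk\polylog(nd)$ words.

\subsection{The Range $p>2$}

It is natural to expect Theorem~\ref{thm:main} to hold for every $p$. For finite $p$ this is true up to a polylogarithmic factor in space (Theorem~\ref{thm:large}). The exact statement is false for $p>4$, where $O(k)$ columns and $O(dk)$ words force a factor $\Omega(k^{1-3/p})$. For $p=\infty$, even $dk\polylog(nd)$ words force a factor $\Omega(k)$ (Theorem~\ref{thm:lbspace}). We do not determine whether the overhead in space is needed for $2<p\le4$.

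\subsection{Technical Novelty}
\begin{itemize}
\item \textbf{Resparsification at linear size.} Potentials involving an inverse covariance appear in online row sampling \cite{CMP16}, where each row is sampled once. Lemma~\ref{lem:move} allows a column to be resampled any number of times.
\item \textbf{An online ridge.} Lemma~\ref{lem:ridge} learns a Euclidean norm adapted to the $\ell_p$ error, with a constant competitive ratio.
\item \textbf{An exchange walk that need not mix.} For $p>2$ we run the down-up walk known from volume sampling \cite{AOR16} on a volume defined by Lewis weights. The analysis needs only one step in which the relative entropy drops little.
\end{itemize}

\section{Problem Setting}

\begin{definition}[Column-Update Streaming Model \cite{SWZ17,JLL21}]
The columns $a_1,\dots,a_n$ of $A$ are read once, in order. Their entries are integers of magnitude $(nd)^{O(1)}$, and a word has $O(\log nd)$ bits. Space is the number of words kept between arrivals. The algorithm must output the selected columns themselves.
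\end{definition}

\begin{definition}[Column Partition Model \cite{SWZ17,JLL21}]
Each of $s$ servers holds some of the columns of $A$ and communicates only with a coordinator. The cost is the total number of words sent.
\end{definition}

\begin{definition}[Covering norm]
For a matrix $B$ with $d$ rows and $\lambda>0$, let
\[
|z|_{B,\lambda}=\min_x\max\{\|x\|_2,\ \|z-Bx\|_p/\lambda\}.
\]
\end{definition}

As in \cite{JLL21}, our algorithms use exact arithmetic and count a real scalar as one word. The lower bounds do not depend on this convention. The algorithms for $p>2$ solve convex programs. We treat these as solved exactly, since constant-factor solutions change only the constants.

Fix an optimal decomposition $A=L+E$, and let $e_j$ be the $j$-th column of $E$. Let $\dist(z,I)$ be the $\ell_p$ distance from $z$ to the span of $A_I$, so that $\err(I)^p=\sum_j\dist(a_j,I)^p$.

If $\rank A\le2k$, a basis is found by keeping each column that is independent of those kept so far. Otherwise $A$ has a square submatrix of order $2k+1$ with determinant at least $1$ in magnitude. Its singular values satisfy $1\le\sigma_1^k\sigma_{k+1}^{k+1}$, so $\OPT\ge\xi$ for a known $\xi=(nd)^{-O(1)}$ (compare \cite{CW09}). We run the basis procedure alongside our algorithms, stopping it at rank $2k+1$, and assume from now on that $\OPT\ge\xi$. If $\OPT<\xi$, the time and space bounds follow with $\xi$ in place of $\OPT$.

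\section{Preliminaries}\label{sec:prelim}

The lemmas of this section are proved in Appendix~\ref{app:prelim}.

\subsection{Ridge Leverage Scores}

Let $D$ be a positive diagonal matrix, let $C$ have columns $c_j$, and put $N=D+CC^T$. Define the \emph{column scores} and \emph{row scores}
\[
\ell_j=c_j^TN^{-1}c_j,\qquad h_i=1-D_{ii}(N^{-1})_{ii}.
\]
For a matrix $X$ with singular values $\sigma_i$, let $\sd(X)=\sum_i\sigma_i^2/(1+\sigma_i^2)$.

\begin{lemma}[Scores]\label{lem:scores}
\begin{enumerate}
\item[(a)] $z^TN^{-1}z=\min\{\|x\|_2^2+\|y\|_2^2: z=Cx+D^{1/2}y\}$.
\item[(b)] $\sum_j\ell_j=\sum_ih_i=\sd(D^{-1/2}C)$, and $\sd(X)\le\rank X'+\|X-X'\|_F^2$ for all $X,X'$.
\item[(c)] All $h_i$ are nonnegative. For every positive diagonal $D'$, $\sum_{i:D_{ii}\ge D'_{ii}}h_i\le\sd(D'^{-1/2}C)$.
\end{enumerate}
\end{lemma}

For $p<2$, a positive vector $\rho\in\R^d$ and a vector $v\in\R^d$, put $D_\rho=\diag(\rho)^{2\theta}$ and $\varrho(v)_i=|v_i|^p\|v\|_p^{1/\theta-p}$. Note that $\|\varrho(v)\|_1=\|v\|_p^{1/\theta}$.

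\begin{lemma}[Diagonal norms]\label{lem:diag}
Let $1\le p<2$.
\begin{enumerate}
\item[(a)] $\|D_\rho^{1/2}y\|_p\le\|\rho\|_1^\theta\|y\|_2$.
\item[(b)] If $\rho\ge\beta^{1/(2\theta)}\varrho(v)$ coordinatewise, then $\|D_\rho^{-1/2}v\|_2^2\le1/\beta$.
\end{enumerate}
\end{lemma}

\subsection{Random Scaling}

\begin{lemma}[Scaled columns cover the input]\label{lem:cover}
Let $1\le p<2$. Let $B$ have columns $b_j=U_j^{-1/p}a_j$, with $U_j$ independent and uniform in $[0,1]$, and let $\lambda=5\,\OPT/\sqrt k$. Then $\E\sum_j|a_j|_{B,\lambda}^p\le5k$.
\end{lemma}

\subsection{Resampling}

A \emph{move} picks a column $c_i$ with $\ell_i\le\eps$ and replaces it by $0$ or by $\gamma c_i$, each with probability $1/2$. Primes denote values after the move.

\begin{lemma}[Inverse supermartingales]\label{lem:move}
\begin{enumerate}
\item[(a)] If $\gamma^2>2$ and $\eps=\frac{\gamma^2-2}{2(\gamma^2-1)}$, then $\E[N'^{-1}]\preceq N^{-1}$.
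\item[(b)] If $\gamma^2=2$ and $\eps=1/2000$, then $\widetilde N=D+\sum_j(1+\frac14\sqrt{\ell_j})c_jc_j^T$ satisfies $N\preceq\widetilde N\preceq\frac54N$ and $\E[\widetilde N'^{-1}]\preceq\widetilde N^{-1}$.
\end{enumerate}
\end{lemma}

\section{A Streaming Algorithm for $k$-CSS$_p$ with $1\le p\le2$}\label{sec:stream}

Set $\gamma=2^{2/(p+2)}$. For $p<2$ we have $\gamma^p<2<\gamma^2$, and for $p=2$ we have $\gamma^2=2$. Take $\eps$ from the corresponding part of Lemma~\ref{lem:move}, and let $m=\lceil8k/\eps\rceil$.

\begin{algorithm}[ht]
\caption{One-pass $k$-CSS$_p$ for $1\le p\le2$}\label{alg:stream}
\begin{algorithmic}
\STATE $I\gets\emptyset$.
\STATE If $p<2$: $\rho\gets\rho_0\mathbf 1$ with $\rho_0=(\xi/\sqrt k)^{1/\theta}/d$, and $D$ denotes $D_\rho$.
\STATE If $p=2$: $\rho\gets\xi^2/k$ is a scalar, and $D$ denotes $\rho\,\Id$.
\FOR{each arriving column $a_j$}
\STATE Store $a_j$ and add $j$ to $I$. Set $t_j\gets U_j^{-1/p}$ if $p<2$, and $t_j\gets1$ if $p=2$.
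\WHILE{$|I|=m$}
\STATE Compute the scores of $C=(t_ia_i)_{i\in I}$ with respect to $D$.
\IF{some $i\in I$ has $\ell_i\le\eps$}
\STATE \textbf{Move:} take the first such $i$. With probability $1/2$ delete it; otherwise $t_i\gets\gamma t_i$.
\ELSE
\STATE \textbf{Raise:} if $p<2$, $\rho\gets\rho+\big(\min_{i:h_i>0}\rho_i/h_i\big)h$; if $p=2$, $\rho\gets2\rho$.
\ENDIF
\ENDWHILE
\ENDFOR
\STATE Output $A_I$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[An Optimal One-pass Algorithm]\label{thm:main}
Fix $1\le p\le2$. Algorithm~\ref{alg:stream} holds $O(k)$ columns and uses $O(dk)$ words at all times. With probability at least $0.9$ it performs $O((n+d\log nd)dk^2)$ operations and outputs $O(k)$ columns with
\[
\err(I)\le O(k^{1/p-1/2})\,\OPT.
\]
For $p=2$ and $\eta\in(0,1]$, holding $O(k/\eta)$ columns gives $\err(I)\le(1+\eta)\OPT$ with the same probability.
\end{theorem}

The main step for $p<2$ is the following bound.

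\begin{lemma}[The ridge stays small]\label{lem:ridge}
Let $p<2$. Algorithm~\ref{alg:stream} terminates almost surely. With probability at least $0.97$ it satisfies $\|\rho\|_1^\theta=O(\OPT/\sqrt k)$ throughout.
\end{lemma}

Given this lemma, the proof runs as follows. Lemma~\ref{lem:cover} writes each $a_j$ as $Bx_j$ plus a small remainder. Lemma~\ref{lem:move} shows that, in expectation, $Bx_j$ has norm at most $\|x_j\|_2$ with respect to the final $N^{-1}$. Lemmas~\ref{lem:scores} and~\ref{lem:diag} turn this into a bound on its $\ell_p$ distance from the stored columns. Appendix~\ref{app:stream} gives the full analysis.

\section{A Distributed Protocol for $k$-CSS$_p$}\label{sec:dist}

Each server runs Algorithm~\ref{alg:stream} on its own columns and sends its final pairs $(a_j,t_j)$ to the coordinator. The coordinator runs Algorithm~\ref{alg:stream} on the columns it receives, using the received $t_j$ as initial scales. For $p<2$, every machine starts from $\rho_0/(s+1)$ in place of $\rho_0$.

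\begin{theorem}[A One-round Protocol]\label{thm:dist}
Fix $1\le p\le2$. The protocol uses one message per server and $O(sdk)$ words in total. With probability at least $0.9$ the coordinator obtains $O(k)$ columns with $\err(I)\le O(k^{1/p-1/2})\OPT$.
\end{theorem}

The proof is in Appendix~\ref{app:dist}.

\section{Algorithms for $p>2$}\label{sec:large}

For $p>2$ and $\rho\in\R^d_{\ge0}$, write $W_\rho=\diag(\rho)^{2\theta}$. Define the volume of a set $S$ of columns by
\[
\vol(S)=\max\{\det(A_S^TW_\rho A_S)^{1/2}:\rho\ge0,\ \|\rho\|_1\le|S|\}.
\]
This is a convex program in the entries of $W_\rho$.

\begin{algorithm}[ht]
\caption{Offline $k$-CSS$_p$ for $p>2$}\label{alg:walk}
\begin{algorithmic}
\STATE Let $m=20k$. If $\rank A<m$, output a basis. Otherwise let $S_1$ be $m$ independent columns.
\FOR{$t=1,\dots,\Theta(pk\log nd)$}
\STATE Remove a uniformly random element of $S_t$ to obtain $T_t$.
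\STATE Choose $j\notin T_t$ with probability proportional to $\vol(T_t+j)^p$, and let $S_{t+1}=T_t+j$.
\ENDFOR
\STATE Run the walk four times and output the visited set $T_t$ of least error.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Offline Selection of $O(k)$ Columns]\label{thm:offline}
Let $2<p\le\infty$. In polynomial time one can find at most $20k$ columns such that $\err(I)\le O(k^{1/2-1/p})\OPT$ with probability at least $0.99$. This remains true if the columns have been rescaled by factors in $[1,n]$.
\end{theorem}

The streaming algorithm finds a rough solution $I_0$ together with a sample on which $I_0$ can be improved. The second part is a one-pass form of adaptive sampling \cite{DV07}. Below, $K$ is a large constant, $M=\lceil Kk\log nd\rceil$, and $Q=(K'\log nd)^{3p/2+1}$ for a constant $K'$ that is large in terms of $K$.

\begin{algorithm}[ht]
\caption{One-pass $k$-CSS$_p$ for $2<p<\infty$}\label{alg:large}
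\begin{algorithmic}
\STATE For each power of two $\lambda\in[(nd)^{-K},(nd)^K]$, keep matrices $B$ and $\widetilde A$, initially empty.
\FOR{each arriving column $a_j$}
\STATE Draw $U_j$ uniformly from $[0,1]$.
\FOR{each $\lambda$ not yet abandoned}
\STATE Let $g_j=\min\{1,|a_j|^p_{B,\lambda}\}$. If $U_j<g_j$, append $U_j^{-1/p}a_j$ to $B$.
\STATE Independently, with probability $q_j=\min\{1,Qg_j+1/n\}$, append $q_j^{-1/p}a_j$ to $\widetilde A$.
\STATE Abandon $\lambda$ if $B$ has $M$ columns or $\sum_{i\le j}g_i>100M$.
\ENDFOR
\ENDFOR
\STATE Take the least surviving $\lambda$. Let $\rho$ be the Lewis weights of the span of $B$ (Lemma~\ref{lem:lewis}).
\STATE Select $12k$ columns $I_0$ of $W_\rho^{1/2}B$ by Lemma~\ref{lem:bdm}, and $I_1$ by Algorithm~\ref{alg:walk} on $\widetilde A$.
\STATE Output the original columns indexed by $I_0\cup I_1$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[A One-pass Algorithm for $p>2$]\label{thm:large}
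Fix $2<p<\infty$. With probability at least $0.9$, Algorithm~\ref{alg:large} runs in polynomial time, uses $dk(\log nd)^{O(p)}$ words, and outputs at most $32k$ columns with $\err(I)\le O(k^{1/2-1/p})\OPT$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:large}.

\section{Lower Bounds}\label{sec:lb}

A randomized one-pass algorithm has \emph{memory $M$} if either its state fits in $Md$ words of $O(\log nd)$ bits, or it keeps at most $M$ input columns, along with arbitrary other information, and outputs only columns it has kept. Outputting a vector that is not an input column counts as infinite error. In both theorems below, $p$ and an integer $c\ge2$ are fixed, $k$ is large, and $k\le m,M\le k^c$.

\begin{theorem}[The Approximation Factor]\label{thm:lbapprox}
Let $1\le p\le\infty$ and $\kappa=\sqrt k/m^{1/2-\theta}$.
\begin{enumerate}
\item[(a)] There is a matrix on which every set $I$ of $m$ columns has $\err(I)\ge\Omega(\kappa)\OPT$.
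\item[(b)] For every algorithm with memory $M$ that outputs at most $m$ columns, there is an input with $n,d\le\poly(k)$ on which $\err(I)\ge\Omega(\kappa)\OPT_{\rm col}$ with probability at least $0.9$.
\end{enumerate}
\end{theorem}

For $m=O(k)$ we have $\kappa=\Omega(k^\theta)$. Part (b) shows that the power of $k$ in \cite{JLL21} is necessary even for the weaker benchmark used there.

\begin{theorem}[Space for Large $p$]\label{thm:lbspace}
For every algorithm with memory $M$ that outputs at most $m$ columns, there is an input on which the following holds with probability at least $0.9$.
\begin{enumerate}
\item[(a)] If $p<\infty$, then $\err(I)\ge\Omega\big(k^2/(mM^{3/p})\big)\OPT$, and $\log nd=O(kM\log k)$.
\item[(b)] If $p=\infty$, then $\err(I)\ge\Omega(k)\OPT$, and $\log nd=O(m\log k)$.
\end{enumerate}
\end{theorem}

Take $m=O(k)$. With $M=O(k)$, part (a) gives $\Omega(k^{1-3/p})$, which exceeds $k^\theta$ when $p>4$. For such $p$ the bound still exceeds $k^\theta$ when $M=k^{1+3\delta}$ and $\delta=\delta(p)>0$ is small. Then $\log nd\le k^3$, so $dk(\log nd)^\delta$ words do not suffice for Theorem~\ref{thm:large}. Part (b) shows that Theorem~\ref{thm:large} does not extend to $p=\infty$. The proofs are in Appendix~\ref{app:lb}.

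\section{Conclusion}

For $1\le p\le2$, one pass and $O(dk)$ words suffice to select $O(k)$ columns with the best approximation factor that $O(k)$ columns can guarantee. For $2<p<\infty$ the same holds with a polylogarithmic overhead in space, and some such overhead is necessary for $p>4$. It remains open whether $O(dk)$ words suffice for $2<p\le4$, and whether the constants in Theorem~\ref{thm:main} can be kept bounded as $p$ approaches $2$ from below.

\appendix

\section{Proofs of the Preliminaries (Section~\ref{sec:prelim})}\label{app:prelim}

\subsection{Scores and Diagonal Norms (Lemmas~\ref{lem:scores} and~\ref{lem:diag})}

\begin{proof}[Proof of Lemma~\ref{lem:scores}]
Part (a) is the formula for the minimum-norm solution of a linear system with matrix $[C,\ D^{1/2}]$.

Let $X=D^{-1/2}C$. The $\ell_j$ are the diagonal entries of $X^T(\Id+XX^T)^{-1}X$, and the $h_i$ are those of $X(\Id+X^TX)^{-1}X^T$. Both matrices are positive semidefinite with trace $\sd(X)$. If $r=\rank X'$, then $\sd(X)\le r+\sum_{i>r}\sigma_i^2\le r+\|X-X'\|_F^2$ by the Eckart--Young theorem. This proves (b).

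For (c), let $Y$ consist of the rows of $X$ with $D_{ii}\ge D'_{ii}$. Since $Y^TY\preceq X^TX$, the scores of these rows sum to at most $\sd(Y)$. Since $Y^TY\preceq C^TD'^{-1}C$, we have $\sd(Y)\le\sd(D'^{-1/2}C)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:diag}]
Here $2p\theta=2-p$. H\"older's inequality gives $\sum_i\rho_i^{1-p/2}|y_i|^p\le\|\rho\|_1^{1-p/2}\|y\|_2^p$, which is (a). For (b),
\[
\sum_iv_i^2\rho_i^{-2\theta}\le\beta^{-1}\sum_i|v_i|^p\|v\|_p^{-p}=\beta^{-1}.\qedhere
\]
\end{proof}

\subsection{Random Scaling (Lemma~\ref{lem:cover})}

\begin{proof}
Let $B_{-j}$ be $B$ without column $j$, and let $J=\{j:|b_j|_{B_{-j},\lambda}>1\}$. Given all the other $U_i$, the probability that $j\in J$ is $\min\{1,|a_j|^p_{B_{-j},\lambda}\}$. This is at least $|a_j|^p_{B,\lambda}$, because adding a column cannot increase the covering norm and $a_j=U_j^{1/p}b_j$. It therefore suffices to prove $\E|J|\le5k$.

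Put $\tau=\OPT/k^{1/p}$, and call $j$ \emph{light} if $U_j^{-1/p}\|e_j\|_p\le\tau$. The expected number of indices that are not light is at most $\sum_j\|e_j\|_p^p/\tau^p\le k$. We show that $J$ always has fewer than $4k$ light indices.

Suppose $S\subseteq J$ consists of $4k$ light indices. Let $\rho$ be $4^{1/(2\theta)}\sum_{j\in S}\varrho(U_j^{-1/p}e_j)$ plus a small positive vector. Since $2(4k)^\theta\tau\le4\,\OPT/\sqrt k$, we may assume $\|\rho\|_1^\theta\le\lambda$. By Lemmas~\ref{lem:diag}(b) and~\ref{lem:scores}(b), the column scores of $B_S$ with respect to $D_\rho$ sum to at most $k+4k/4=2k$. So some $j\in S$ has $\ell_j\le1/2$, and the Sherman--Morrison formula gives
\[
b_j^T(D_\rho+B_{S-j}B_{S-j}^T)^{-1}b_j=\frac{\ell_j}{1-\ell_j}\le1.
\]
Lemmas~\ref{lem:scores}(a) and~\ref{lem:diag}(a) now give $|b_j|_{B_{-j},\lambda}\le1$, contradicting $j\in J$.
\end{proof}

\subsection{Resampling (Lemma~\ref{lem:move})}

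\begin{proof}
Let the move act on column $i$, and write $\ell=\ell_i$.

\textbf{Part (a).} Put $a=\gamma^2-1$. By Sherman--Morrison,
\[
\E[N'^{-1}]=N^{-1}+\frac12\Big(\frac1{1-\ell}-\frac a{1+a\ell}\Big)N^{-1}c_ic_i^TN^{-1}.
\]
The bracket is nonpositive exactly when $\ell\le(a-1)/(2a)=\eps$.

\textbf{Part (b).} The bounds on $\widetilde N$ follow from $0\le\ell_j\le1$. Now $N'=N+\sigma c_ic_i^T$ for a random sign $\sigma$. In terms of the old columns, write $X=\widetilde N'-\widetilde N=\sum_j\alpha_jc_jc_j^T$. We claim that
\begin{equation}\label{eq:drift}
\E\alpha_i\ge4\ell\,\E\alpha_i^2,\qquad \E\alpha_j\ge4\,\E\alpha_j^2\quad(j\ne i).
\end{equation}
If column $i$ is deleted, then $\alpha_i=-1-\frac14\sqrt\ell$. Otherwise its new score is $\ell^+=2\ell/(1+\ell)$, and $\alpha_i=1+\frac14(2\sqrt{\ell^+}-\sqrt\ell)$. Thus $\E\alpha_i=\frac14(\sqrt{\ell^+}-\sqrt\ell)\ge0.1\sqrt\ell$ and $\alpha_i^2\le1.03$. The first claim follows because $4.12\sqrt\eps<0.1$.

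For $j\ne i$ with $c_j\ne0$, put $P=c_i^TN^{-1}c_j$, so that $P^2\le\ell\ell_j$. Then $\delta=\ell_j'-\ell_j=-\sigma P^2/(1+\sigma\ell)$ satisfies
\[
\E\delta\ge P^2\ell,\qquad \delta^2\le\frac{P^2\ell\ell_j}{(1-\eps)^2},\qquad \ell_j'\ge\frac{\ell_j}{1+\eps}.
\]
Hence $y=\sqrt{\ell_j'}-\sqrt{\ell_j}$ satisfies $y^2\le(1+\eps)\delta^2/(4\ell_j)\le\frac13\E\delta$. Taking expectations in $\delta=2\sqrt{\ell_j}\,y+y^2$ gives $\sqrt{\ell_j}\,\E y\ge\E y^2$, and so $\E y\ge\E y^2$. Since $\alpha_j=y/4$, this proves \eqref{eq:drift}.

Split $X$ into its $i$-th term and the rest. Using $C^TN^{-1}C\preceq\Id$ for the latter,
\[
XN^{-1}X\preceq2\ell\alpha_i^2c_ic_i^T+2\sum_{j\ne i}\alpha_j^2c_jc_j^T.
\]
By \eqref{eq:drift}, $\E[XN^{-1}X]\preceq\frac12\E X$. Also $\widetilde N'\succeq N'\succeq N/2$, so $\E[X\widetilde N'^{-1}X]\preceq\E X$. The result follows from the identity
\[
\widetilde N'^{-1}=\widetilde N^{-1}-\widetilde N^{-1}\big(X-X\widetilde N'^{-1}X\big)\widetilde N^{-1}.\qedhere
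\]
\end{proof}

\section{Full Analysis of the Streaming Algorithm (Section~\ref{sec:stream})}\label{app:stream}

Give each column its own sequence of coins, and let $G_j$ be the number of moves that column $j$ would survive. Then $\Pr[G_j=g]=2^{-g-1}$.

\subsection{The Ridge (Lemma~\ref{lem:ridge})}

\begin{proof}
The scale $t_j$ never exceeds $t_j^*=U_j^{-1/p}\gamma^{G_j}$. Since $\gamma^p<2$, the constant $c_1=\E\gamma^{pG_j}=1/(2-\gamma^p)$ is finite. Put $\tau_j=t_j^*\|e_j\|_p$ and $\tau=(100c_1/k)^{1/p}\OPT$. For every $y>0$,
\[
\sum_j\Pr[\tau_j>y]\le\frac{c_1\OPT^p}{y^p}=\frac k{100}\Big(\frac\tau y\Big)^p.
\]
Call $j$ \emph{heavy} if $\tau_j>\tau$, and \emph{light} otherwise. With probability at least $0.99$ there are at most $k$ heavy indices. Since $1-p\theta=p/2$,
\[
\E\sum_{j\text{ light}}\tau_j^{1/\theta}\le\int_0^\tau\frac{y^{1/\theta-1}}\theta\cdot\frac k{100}\Big(\frac\tau y\Big)^p\,dy=\frac{k\tau^{1/\theta}}{50p}.
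\]
So with probability at least $0.98$ this sum is at most $k\tau^{1/\theta}$. Assume both events, and define
\[
\rho^*=\rho_0\mathbf 1+(4/\eps)^{1/(2\theta)}\sum_{j\text{ light}}\varrho(t_j^*e_j).
\]
Then $\|\rho^*\|_1^\theta\le\xi/\sqrt k+(4/\eps)^{1/2}k^\theta\tau=O(\OPT/\sqrt k)$.

Consider any raise. The current $C$ is a matrix of rank at most $2k$, formed by the scaled columns of $L$ and the heavy errors, plus at most $m$ scaled light errors. By Lemmas~\ref{lem:scores}(b) and~\ref{lem:diag}(b),
\[
\sd(D_{\rho^*}^{-1/2}C)\le2k+\eps m/4\le\eps m/2.
\]
On the other hand, $\sum_ih_i=\sum_j\ell_j>\eps m$. By Lemma~\ref{lem:scores}(c), at least half of the increase in $\|\rho\|_1$ goes to coordinates with $\rho_i<\rho_i^*$. A raise at most doubles each coordinate, so such increases total at most $2\rho_i^*$ in coordinate $i$ over the whole run. Hence, at all times,
\begin{equation}\label{eq:ridge}
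\|\rho\|_1\le d\rho_0+4\|\rho^*\|_1\le5\|\rho^*\|_1 .
\end{equation}

Each raise doubles some coordinate, so \eqref{eq:ridge} bounds the number of raises. The proof of \eqref{eq:ridge} applies to every outcome if all indices are declared light. There are at most $\sum_j(G_j+1)$ moves, so the algorithm terminates almost surely.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The state consists of at most $m$ columns, their scales and $\rho$, which gives the space bound. For the analysis, assign every column its initial scale from the start, and set $t_j=0$ when it is deleted. Including future columns in this way follows \cite{KPPS17}.

\textbf{Approximation factor for $p<2$.}
Condition on the $U_j$, and let $B$ and $\lambda$ be as in Lemma~\ref{lem:cover}. Consider
\[
\widehat N=D_\rho+\sum_{j=1}^nt_j^2a_ja_j^T.
\]
This matrix dominates the algorithm's $N=D_\rho+CC^T$. So each move of the algorithm acts on a column whose score with respect to $\widehat N$ is at most $\eps$. An arrival does not change $\widehat N$, and a raise increases it. By Lemma~\ref{lem:move}(a), $z^T\widehat N^{-1}z$ is a nonnegative supermartingale for each fixed $z$. Initially $\widehat N=D_{\rho_0\mathbf 1}+BB^T$, and at the end $\widehat N=N$. By Fatou's lemma and Lemma~\ref{lem:scores}(a), the final $N$ satisfies
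\begin{equation}\label{eq:inv}
\E\big[(Bx)^TN^{-1}Bx\,\big|\,U\big]\le\|x\|_2^2\qquad\text{for every }x\text{ determined by }U.
\end{equation}

Let $g_j=|a_j|_{B,\lambda}$, and choose $x_j$ with $\|x_j\|_2\le g_j$ and $\|a_j-Bx_j\|_p\le\lambda g_j$. Put $z_j=((Bx_j)^TN^{-1}Bx_j)^{1/2}$. By Lemmas~\ref{lem:scores}(a) and~\ref{lem:diag}(a),
\[
\dist(a_j,I)\le\lambda g_j+\|\rho\|_1^\theta z_j.
\]
By \eqref{eq:inv}, Jensen's inequality and Lemma~\ref{lem:cover}, $\E\sum_jz_j^p\le\E\sum_jg_j^p\le5k$. With probability at least $0.98$ both sums are at most $500k$. Together with Lemma~\ref{lem:ridge}, with probability at least $0.95$,
\[
\err(I)\le(\lambda+\|\rho\|_1^\theta)(500k)^{1/p}=O(k^{1/p-1/2})\OPT.
\]

\textbf{Approximation factor for $p=2$.}
Let $\eta\in(0,1]$, and run the algorithm with $m=\lceil8k/(\eps\eta)\rceil$ and initial value $\rho=\eta\xi^2/k$. Algorithm~\ref{alg:stream} is the case $\eta=1$. The sum $Z=\sum_jt_j^2\|e_j\|_2^2$ is a nonnegative martingale. By the maximal inequality, with probability at least $0.95$ it never exceeds $20\,\OPT^2$. A raise requires $k+Z/\rho>8k/\eta$ by Lemma~\ref{lem:scores}(b). So on this event $\rho$ never exceeds $\bar\rho=6\eta\,\OPT^2/k$.

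Stop the process if $\rho$ exceeds $\bar\rho$. Until then, every move has score at most $\eps$ with respect to $\widehat N=\bar\rho\,\Id+\sum_jt_j^2a_ja_j^T$. By Lemma~\ref{lem:move}(b), the final value of $\widehat N$ satisfies
\[
\E[\widehat N^{-1}]\preceq\tfrac54(\bar\rho\,\Id+AA^T)^{-1}.
\]
Let $v_1,\dots,v_k$ be the top right singular vectors of $A$. Then $Y=\sum_i(Av_i)^T\widehat N^{-1}Av_i$ has mean at most $5k/4$, so $Y\le50k$ with probability at least $0.975$. If the process was not stopped, Pythagoras' theorem and Lemma~\ref{lem:scores}(a) give
\[
\err(I)^2\le\OPT^2+\sum_{i\le k}\dist(Av_i,I)^2\le\OPT^2+\bar\rho Y\le(1+300\eta)\OPT^2.
\]
Rescaling $\eta$ gives the claim.

\textbf{Running time.}
With probability at least $0.99$ there are at most $200n$ moves. On the events above, each coordinate of $\rho$ grows by a factor $(nd)^{O(1)}$, so there are $O(d\log nd)$ raises. All scores can be computed from the $m\times m$ matrix $(\Id+C^TD^{-1}C)^{-1}$ in $O(dk^2)$ operations. \qed

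\section{Full Analysis of the Distributed Protocol (Section~\ref{sec:dist})}\label{app:dist}

Each server sends fewer than $m$ columns with their scales. It also sends the at most $2k+1$ columns of its basis procedure, which let the coordinator handle the case $\rank A\le2k$. For the analysis, run the servers one after another, followed by the coordinator.

Let $p<2$. Define heavy and light indices for the whole input as in the proof of Lemma~\ref{lem:ridge}. Apply \eqref{eq:ridge} to each machine, with $\rho^*$ formed from that machine's initial ridge and the light columns that it sees. Each column is seen by at most two machines. So the sum $\bar\rho$ of all the machines' ridge vectors satisfies $\|\bar\rho\|_1\le10\|\rho^*\|_1$, where $\rho^*$ is now the vector for the whole input.

The matrix $\widehat N=D_{\bar\rho}+\sum_jt_j^2a_ja_j^T$ dominates the matrix $N$ of every machine, and $\bar\rho$ only increases. The proof of Theorem~\ref{thm:main} now applies with $\bar\rho$ in place of $\rho$.

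For $p=2$, the bound on the global martingale $Z$ keeps the ridge of every machine below $6\,\OPT^2/k$, and the proof is unchanged. \qed

\section{Full Analysis for $p>2$ (Section~\ref{sec:large})}\label{app:large}

Here $2\theta=1-2/p$. H\"older's inequality gives, for all $z\in\R^d$,
\begin{equation}\label{eq:holder}
\|W_\rho^{1/2}z\|_2\le\|\rho\|_1^\theta\|z\|_p.
\end{equation}

\subsection{The Exchange Walk (Theorem~\ref{thm:offline})}

\begin{lemma}[Exchange inequalities]\label{lem:exchange}
Let $2<p<\infty$.
\begin{enumerate}
\item[(a)] For $j\notin T$, $\vol(T+j)\ge\vol(T)\dist(a_j,T)$.
\item[(b)] If $|S|=m\ge2$ and $\vol(S)>0$, then all but at most $2k$ indices $i\in S$ satisfy
\[
\vol(S)\le4m^\theta\|e_i\|_p\vol(S-i).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $p'$ be the dual exponent. By duality there is $f$ with $\|f\|_{p'}\le1$ that is orthogonal to $A_T$ and has $\langle f,a_j\rangle=\dist(a_j,T)$. Let $\rho$ attain $\vol(T)$, and put $\rho'_i=\rho_i+|f_i|^{p'}$. This vector is feasible for $T+j$. Since $2-2p'\theta=p'$, Cauchy--Schwarz gives $|\langle f,z\rangle|\le\|W_{\rho'}^{1/2}z\|_2$ for all $z$. So $W_{\rho'}^{1/2}a_j$ is at Euclidean distance at least $\dist(a_j,T)$ from the span of $W_{\rho'}^{1/2}A_T$. Since $W_{\rho'}\succeq W_\rho$, the claim follows from the base-times-height formula for the determinant.

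(b) Let $\rho$ attain $\vol(S)$, and write $W=W_\rho$. Let $\delta_i>0$ be the Euclidean distance from $W^{1/2}a_i$ to the span of $W^{1/2}A_{S-i}$. Rescaling $\rho$ by $(m-1)/m$ shows that
\[
\vol(S)\le\delta_i\Big(\frac m{m-1}\Big)^{\theta(m-1)}\vol(S-i)\le2\delta_i\vol(S-i).
\]
It remains to bound the size $g$ of $G=\{i\in S:\delta_i>2m^\theta\|e_i\|_p\}$. Choose unit vectors $f_i$ with $\langle f_i,W^{1/2}a_j\rangle=\delta_i\mathbf 1[i=j]$ for $i,j\in S$. For $i,j\in G$ let $Z_{ij}=\langle f_i,W^{1/2}e_j/\delta_j\rangle$. Then $\Id-Z$ has rank at most $k$, so the nuclear norm of $Z$ is at least $g-k$. By \eqref{eq:holder}, $Z$ is a product of two matrices with Frobenius norms at most $\sqrt g$ and $\sqrt g/2$. Its nuclear norm is therefore at most $g/2$, and $g\le2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
We may assume $p\le\max\{3,\log_2nd\}$, because the entrywise norms with $p\ge\log_2nd$ agree within a factor $2$.

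Let $\pi(S)$ be proportional to $\vol(S)^p$ on sets of size $m$. By integrality, $\vol(S_1)\ge d^{-m}$. By \eqref{eq:holder} and Hadamard's inequality, every $\vol(S)$ is at most $(nd)^{O(m)}$. So $\ln(1/\pi(S_1))\le\Gamma$ for some $\Gamma=O(pk\log nd)$.

Let $\mu_t$ be the law of $S_t$. Let $\mathcal P_t$ be the joint law of $T_t$ and the index just removed, and let $\mathcal Q_t$ be the joint law of $T_t$ and the index added next. Finally, let $\Pi(T,i)=\pi(T+i)/m$. The laws $\mathcal P_t$ and $\mathcal Q_t$ have the same first marginal, and $\mathcal Q_t$ and $\Pi$ have the same conditional law given $T$. The chain rule and the data processing inequality give
\[
\KL(\mu_t\|\pi)=\KL(\mathcal P_t\|\Pi)=\KL(\mathcal P_t\|\mathcal Q_t)+\KL(\mathcal Q_t\|\Pi)\ge\KL(\mathcal P_t\|\mathcal Q_t)+\KL(\mu_{t+1}\|\pi).
\]
So some $t\le\lceil50\Gamma\rceil$ has $\KL(\mathcal P_t\|\mathcal Q_t)\le0.02$. By Pinsker's inequality, the two laws are then within $0.1$ in total variation.

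Let $\mathcal G$ be the set of pairs $(T,j)$ with $\vol(T+j)\le4m^\theta\|e_j\|_p\vol(T)$. Lemma~\ref{lem:exchange}(b) gives $\mathcal P_t(\mathcal G)\ge0.9$, so $\mathcal Q_t(\mathcal G)\ge0.8$. By Lemma~\ref{lem:exchange}(a),
\[
\mathcal Q_t(\mathcal G\mid T)\le\frac{(4m^\theta)^p\sum_j\|e_j\|_p^p\vol(T)^p}{\sum_{j\notin T}\vol(T+j)^p}\le\Big(\frac{4m^\theta\,\OPT}{\err(T)}\Big)^p.
\]
The right side is at most $1/4$ when $\err(T)>8m^\theta\OPT$. Hence $\err(T_t)\le8m^\theta\OPT$ with probability at least $0.7$. Four runs all fail with probability less than $0.01$.
\end{proof}

\subsection{The Streaming Algorithm (Theorem~\ref{thm:large})}

We use two known results.

\begin{lemma}[Lewis weights \cite{Lew78,CP15}]\label{lem:lewis}
Let $2<p<\infty$. For every subspace $Y\subseteq\R^d$ there is $\rho\ge0$ with $\|\rho\|_1=\dim Y$ such that $\|z\|_p\le\|W_\rho^{1/2}z\|_2$ for all $z\in Y$. It can be computed by convex programming.
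\end{lemma}

\begin{lemma}[Spectral column selection \cite{BDM14}]\label{lem:bdm}
Let $X$ have at most $M$ columns, and let $M\ge k$. In deterministic polynomial time one can select at most $12k$ columns $C$ of $X$ with $\|X-CC^+X\|_{\rm op}\le O(\sqrt{M/k})\,\sigma_{3k+1}(X)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\tau=(100/k)^{1/p}\OPT$. With probability at least $0.98$, all $U_j$ are at least $1/(100n)$, and at most $k$ indices have $U_j^{-1/p}\|e_j\|_p>\tau$. Call this event $\mathcal E$. Let $B$ be any matrix held for any $\lambda$, and let $W=W_\rho$ come from the Lewis weights of its span. On $\mathcal E$, inequality \eqref{eq:holder} shows that $W^{1/2}B$ is a matrix of rank at most $2k$ plus at most $M$ columns of Euclidean norm at most $M^\theta\tau$. Thus
\begin{equation}\label{eq:tail}
\sum_{i>2k}\sigma_i(W^{1/2}B)^2\le M(M^\theta\tau)^2.
\end{equation}

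\textbf{A small value of $\lambda$ survives.}
Let $\lambda^*$ be the power of two in $[2M^\theta\tau,4M^\theta\tau)$. We use a determinant argument as in \cite{CMP16,WY22}. Suppose that $\mathcal E$ holds and that the matrix $B$ for $\lambda^*$ reaches $M$ columns. Put $X=W^{1/2}B/\lambda^*$. When column $b_t$ was appended, it had $|b_t|_{B_{<t},\lambda^*}>1$. By Lemmas~\ref{lem:scores}(a) and~\ref{lem:lewis}, the corresponding column of $X$ satisfies $x_t^T(\Id+X_{<t}X_{<t}^T)^{-1}x_t>1$. The matrix determinant lemma and \eqref{eq:tail} give
\[
2^M\le\det(\Id+XX^T)\le(1+\|X\|_F^2)^{2k}\exp(M/4).
\]
Here $\|X\|_F^2\le\sum_t\|b_t\|_p^2/\tau^2\le(nd)^{O(1)}$, with a bound independent of $K$. This is a contradiction for large $K$.

Column $j$ is appended with conditional probability $g_j$. So the sum of the $g_j$ up to abandonment has mean at most $M$, and it exceeds $100M$ with probability at most $0.01$. Thus, with probability at least $0.97$, $\mathcal E$ holds and the selected $\lambda$ is at most $\lambda^*$. Condition on such an outcome of the $U_j$. This fixes $\lambda$, $B$, $I_0$ and the $g_j$, and leaves the sampling of $\widetilde A$ independent.

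\textbf{The rough solution.}
For the final $B$ we have $|a_j|_{B,\lambda}\le g_j^{1/p}$. This holds by definition if $g_j<1$, and otherwise because column $j$ was appended. By \eqref{eq:tail}, $\sigma_{3k+1}(W^{1/2}B)\le\sqrt{M/k}\,M^\theta\tau$. Lemmas~\ref{lem:bdm} and~\ref{lem:lewis} give $\dist(Bx,I_0)\le O((M/k)M^\theta\tau)\|x\|_2$ for all $x$. Since $\lambda\le4M^\theta\tau$, it follows that
\[
\dist(a_j,I_0)^p\le\Lambda g_j,\qquad\text{where }\Lambda=O(\log nd)^{3p/2}\,(k^\theta\OPT)^p/k.
\]

\textbf{Improving it on the sample.}
Fix $T\subseteq[n]$ with $|T|\le20k$, and put $\phi_j=\dist(a_j,I_0\cup T)^p\le\Lambda g_j$. The sum of $\phi_j/q_j$ over the sampled indices has mean $\err(I_0\cup T)^p$. Its terms with $q_j<1$ are at most $\Lambda/Q$, and its other terms are deterministic. Suppose $\err(I_0\cup T)\ge k^\theta\OPT$. By a Chernoff bound, the sum is less than half its mean with probability at most
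\[
\exp\Big(-\frac{Q(k^\theta\OPT)^p}{8\Lambda}\Big)\le0.01\,(n+1)^{-20k}.
\]
So with probability at least $0.99$, every such $T$ of sampled columns satisfies
\[
\err(I_0\cup T)^p\le\max\{(k^\theta\OPT)^p,\ 2\err_{\widetilde A}(T)^p\},
\]
where $\err_{\widetilde A}$ is the error on $\widetilde A$. The sampled columns of $E$ have expected $p$-th power norm $\OPT^p$. So with probability at least $0.99$, the best rank-$k$ error of $\widetilde A$ is at most $100^{1/p}\OPT$. Taking $T=I_1$ and applying Theorem~\ref{thm:offline} proves the error bound.

\textbf{Space.}
There are $O(\log nd)$ values of $\lambda$, and each stores $O(MQ)$ columns in expectation. Markov's inequality gives the space bound with probability at least $0.99$. The failure probabilities sum to less than $0.1$.
\end{proof}

\section{Proofs of the Lower Bounds (Section~\ref{sec:lb})}\label{app:lb}

We use the polynomial construction of \cite{DeV07}. Let $q$ be a prime in $[\sqrt k/4,\sqrt k/2]$, and put $k_0=q^2$ and $\Delta=4c+2$. The graphs of the polynomials of degree at most $\Delta$ over $\mathbb F_q$ give at least $k^{2c+1}$ vectors $v_i\in\{0,1\}^{k_0}$ with
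\[
\langle v_i,v_i\rangle=q,\qquad 0\le\langle v_i,v_j\rangle\le\Delta\quad(i\ne j).
\]
We prove the streaming bounds for a random input. A fixed input then exists by averaging.

\subsection{Remembered Columns}

Given an integer matrix $A$ with at most $d/2$ rows and $n\le d$ columns, pad it with zeros to $d/2$ rows. Its \emph{tagged version} is obtained by multiplying it by $d^2$ and placing an independent uniform \emph{tag} from $[d]^{d/2}$ below each column. When bounding errors we divide by $d^2$ again. The tags then have norm at most $1$ each, and they can only increase $\err$.

\begin{lemma}\label{lem:tags}
Run an algorithm with memory $M$ on a tagged matrix, and suppose it outputs at most $n$ columns. There are random sets $\cR_t\subseteq[t]$, determined by the first $t$ tagged columns and the algorithm's coins, such that $\E|\cR_t|=O(M)$ and the following holds with probability $1-o(1)$. For every $t$, each output column with index at most $t$ lies in $\cR_t$.
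\end{lemma}

\begin{proof}
For an algorithm that keeps $M$ columns, let $\cR_t$ be the kept set. Otherwise, fix $A$ and the coins. Each tag $z_j$ is uniform on $2^b$ values, where $b=(d/2)\log_2d$. The state $\sigma$ at time $t$ has $O(Mb)$ bits. Let $\cR_t$ consist of those $j\le t$ whose actual tag has probability at least $2^{-b/2}$ given $\sigma$.

The function $\varphi(x)=x\ln x-x+1$ is nonnegative, and $\varphi(x)\ge xb(\ln2)/4$ for $x\ge2^{b/2}$ when $b\ge6$. So the mutual information between $z_j$ and $\sigma$, in nats, is
\[
\E_\sigma\sum_z2^{-b}\varphi\big(2^b\Pr[z_j=z\mid\sigma]\big)\ge\frac{b\ln2}4\Pr[j\in\cR_t].
\]
Because the tags are independent, these quantities sum to at most the entropy of $\sigma$. Thus $\E|\cR_t|=O(M)$.

The output depends only on $\sigma$ and the later columns. So a given output vector carries the tag of a given $j\le t$ with $j\notin\cR_t$ with probability at most $2^{-b/2}$. A union bound over the outputs, $j$ and $t$ completes the proof.
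\end{proof}

\subsection{The Approximation Factor (Theorem~\ref{thm:lbapprox})}

\textbf{Part (a).} Let $n_0=2m$ and $V=[v_1,\dots,v_{n_0}]$. Write $G=V^TV=q\,\Id+F$, where $F$ has zero diagonal and entries in $[0,\Delta]$.

For $p\ge2$, take $A_0=q\,\Id$ and $L_0=G$. Then $\|A_0-L_0\|_p\le\Delta n_0^{2/p}$, while any $m$ columns leave error $qm^{1/p}$. The ratio is $\Omega(\sqrt k/m^{1/p})$.

For $p<2$, take $A_0=\binom G\Id$ and $L_0=\binom G0$, so that $\|A_0-L_0\|_p=n_0^{1/p}$. The residual of an unselected column $j$ has the form $A_0y$ with $y_j=1$. Hence
\[
q=(Gy)_j-(Fy)_j\le(1+\Delta n_0^{1-1/p})\|A_0y\|_p.
\]
There are $m$ unselected columns, so the ratio is $\Omega(\sqrt k/m^{1-1/p})$. In both cases it is $\Omega(\kappa)$.

\textbf{Part (b).} In both cases $L_0=PV$, where $P$ is $V^T$, padded with zero rows if $p<2$. It has $k_0\le k$ columns. Use $KM$ disjoint blocks of rows, for a large constant $K$. First present the columns of $HP$ in each block in turn. Then present $H^2A_0$ in a uniformly random block. Use the tagged version, with $d=\poly(k)$.

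Let $t$ be the end of the first part. The random block is independent of $\cR_t$. So with probability at least $0.9$, no output column comes from the copy of $HP$ in that block. Restricting to the rows of that block and applying part (a) gives
\[
\err(I)\ge\Omega(\kappa)H^2\|A_0-L_0\|_p.
\]
On the other hand, select that copy of $HP$. Fit $H^2A_0$ with coefficients $HV$, and fit the first part with zero. This shows $\OPT_{\rm col}\le H^2\|A_0-L_0\|_p+H\poly(k)$. Taking $H$ to be a large power of $k$ proves the claim. \qed

\subsection{Space for Large $p$ (Theorem~\ref{thm:lbspace})}

The next construction replaces each vector of a list by $N$ vectors. One of them, revealed only afterwards, represents the original vector, and the others are smaller by a factor $\Omega(\sqrt k)$. The same $k_0$ new coordinates are reused for the whole list. Put $R=k^2$.

Let $c_1,\dots,c_T$ be integer vectors, and let $N\le k^{2c+1}$. Add $k_0$ new coordinates, and let the columns of $Y_1$ be their unit vectors. Draw $h_1,\dots,h_T$ independently and uniformly from $[N]$, and define
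\[
c_{u,j}=Y_uv_j\quad(j\in[N]),\qquad Y_{u+1}=R\,(qY_u-c_uv_{h_u}^T).
\]
We call $(c_{u,j})_{j\in[N]}$ \emph{phase $u$}. It depends only on the $c_{u'}$ and $h_{u'}$ with $u'<u$. The construction increases the largest entry by a factor at most $k^{O(T)}$.

\begin{lemma}\label{lem:hide}
Let $f$ be a linear functional on the old coordinates with $|f(c_u)|\le\mu$ for all $u$. It extends to the new coordinates, with coefficients of magnitude at most $\mu$ there, so that
\[
\big|f(c_{u,j})-f(c_u)\langle v_{h_u},v_j\rangle/q\big|\le\mu/R\qquad\text{for all }u,j.
\]
\end{lemma}

\begin{proof}
Define $\phi_{T+1}=0$ and $\phi_u=(f(c_u)v_{h_u}+\phi_{u+1}/R)/q$. Backward induction gives $\|\phi_u\|_\infty\le2\mu/q\le\mu$. Give $f$ the coefficients $\phi_1$ on the new coordinates. Forward induction gives $f(Y_uv)=\langle\phi_u,v\rangle$ for all $v$. The difference in the statement is therefore $|\langle\phi_{u+1},v_j\rangle|/(qR)\le2\mu/(qR)\le\mu/R$.
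\end{proof}

\textbf{Proof of part (a).}
Let $N_2=KM$ and $N_1=KMN_2$, for a large constant $K$. Apply the construction to the unit vectors $c_1,\dots,c_{k_0}$ of $\R^{k_0}$ with $N=N_2$. This gives vectors $c_{i,u}$ and hidden indices $h_i$. Apply it again to the $c_{i,u}$, in lexicographic order, with $N=N_1$. This gives vectors $c_{i,u,j}\in\mathbb Z^{3k_0}$ and hidden indices $h_{i,u}$.

The stream has $n=k_0N_1N_2$ columns in lexicographic order. Column $(i,u,j)$ consists of $k^3c_{i,u,j}$, which we call its \emph{signal}, stacked on its own unit vector in $\R^n$. Use the tagged version with $d=2^{\Theta(kM\log k)}$, large enough to bound all entries before tagging. Since $3k_0\le k$, we have $\OPT\le2n^{1/p}$.

Apply Lemma~\ref{lem:hide} twice to the $i$-th coordinate functional, with $\mu=1$ and then $\mu=2$. The result is a functional $f_i$ with coefficients of magnitude at most $2$ such that
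\begin{equation}\label{eq:two}
\Big|f_i(c_{i',u,j})-\mathbf 1[i=i']\,\frac{\langle v_{h_i},v_u\rangle\langle v_{h_{i,u}},v_j\rangle}{q^2}\Big|\le\frac3R.
\end{equation}

Call $i$ \emph{lucky} if either $(i,u,h_{i,u})\in\cR_t$ at the end of some phase $(i,u)$, or $\cR_t$ contains a column of phase $(i,h_i)$ at the end of phase $(i,N_2)$. At each of these times, the hidden index in question is independent of $\cR_t$. So $i$ is lucky with probability at most
\[
N_2\cdot O(M)/N_1+O(M)/N_2\le0.02.
\]
With probability at least $0.9$, at most a quarter of the indices $i$ are lucky and the conclusion of Lemma~\ref{lem:tags} holds. At most a quarter of the indices $i$ have more than $4m/k_0$ output columns $(i,\cdot,\cdot)$. Fix any of the at least $k_0/2$ remaining indices $i$.

The column $w=(i,h_i,h_{i,h_i})$ is not output, and $f_i(c_w)\ge1/2$. Every output column $(i,u,j)$ has $u\ne h_i$ and $j\ne h_{i,u}$. By \eqref{eq:two},
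\[
\sum_{w'\in I}|f_i(c_{w'})|\le\frac{4m}{k_0}\cdot\frac{\Delta^2}{q^2}+\frac{3m}R=O(m/k^2).
\]
Suppose column $w$ is fitted with coefficients $x$ on $I$. If $|f_i(c_w-\sum_{w'}x_{w'}c_{w'})|\ge1/4$, then some signal entry of the residual has magnitude at least $k^3/(8k)$. Otherwise $\|x\|_\infty=\Omega(k^2/m)$, and the identity rows of the residual contain an entry of that magnitude. In both cases the residual has norm $\Omega(k^2/m)$. Summing over the indices $i$,
\[
\frac{\err(I)}{\OPT}\ge\Omega\Big(\frac{k^2}m\Big)\Big(\frac{k_0}n\Big)^{1/p}=\Omega\Big(\frac{k^2}{mM^{3/p}}\Big).
\]

\textbf{Proof of part (b).}
Apply the construction once, to $c_u=v_u$ for $u\le T=m+1$, with $N=KMT$. There are $n=TN$ columns. Stack the signals $k^3c_{u,j}$ on the matrix whose rows are all vectors in $\{0,\pm1\}^n$ with at most $m$ nonzero entries. Use the tagged version with $d=2^{\Theta(m\log k)}$. Then $\OPT\le1$.

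As before, with probability at least $0.9$ no column $(u,h_u)$ is output. Since $T>m$, some phase $u$ contains no output column. Extend $f=\langle v_u,\cdot\rangle/q$ by Lemma~\ref{lem:hide} with $\mu=1$. Then $f(c_{u,h_u})\ge1/2$, while $|f(c_{w'})|\le\Delta^2/q^2+1/R=O(1/k)$ for every $w'\in I$. So any fit of column $(u,h_u)$ with coefficients $x$ either leaves a signal entry of magnitude at least $k^2/8$, or has $\|x\|_1=\Omega(k)$. In the second case, the row equal to $\operatorname{sign}(x)$ has a residual of magnitude $\|x\|_1$. Hence $\err(I)=\Omega(k)$. \qed

\end{document}
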